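\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Green functions with two singularities]{Green functions with two singularities: The numbers of critical points on every flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Green function of the flat torus $E_\tau$, and let $G_p(z)=\frac12(G(z+p)+G(z-p))$. Chen, Fu and Lin counted the critical points of $G_p$ when $E_\tau$ is rectangular and $\wp(p)$ is real. They conjectured that, without these restrictions, each of the numbers $4,6,8,10$ occurs on every torus.

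We determine, for every $\tau$, which numbers occur. They form one of the sets $\{4,6\}$, $\{4,6,8\}$, $\{4,6,8,10\}$, and explicit sign conditions on two trigonometric polynomials decide which one. The conjecture is true on all rectangular tori and false near the hexagonal torus. As $\im\tau\to\infty$, the transition takes place at $|\re\tau|=\frac13$. The main step is to prove that a map which encodes the Hessian of $G_p$ is at most two-to-one.
\end{abstract}

\maketitle

\section{Introduction}

For $\tau\in\mathbb C$ with $b:=\im\tau>0$, put $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$ and $E_\tau=\mathbb C/\Lambda_\tau$. We write $\omega_0=0$, $\omega_1=1$, $\omega_2=\tau$, $\omega_3=1+\tau$ and $E_\tau[2]=\{\frac{\omega_k}2\}_{k=0}^3$. The symbols $\wp,\zeta,\sigma,g_2,g_3$ have their usual meaning, $e_k=\wp(\frac{\omega_k}2)$ and $\eta_1=2\zeta(\frac12)$. Let $G$ be the solution of $-\Delta G=\delta_0-\frac1b$ on $E_\tau$ with mean zero, and set
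\[
G_p(z):=\tfrac12\big(G(z+p)+G(z-p)\big).
\]
A critical point of $G$ or $G_p$ is \emph{trivial} if it lies in $E_\tau[2]$. The others come in pairs $\pm a$. We denote by $N(p)$ the number of critical points of $G_p$, and put
\[
\mathcal N(\tau):=\{N(p): p\in E_\tau\setminus E_\tau[2]\}.
\]

\begin{Theorem}\cite{LW,LW2,CFL}\label{A}
$G$ has $3$ or $5$ critical points. The nontrivial ones are non-degenerate minima.
\end{Theorem}

\begin{Theorem}\cite{CFL}\label{B}
$\mathcal N(\tau)\subset\{4,6,8,10\}$ for every $\tau$.
\end{Theorem}

Under two symmetry assumptions, Chen, Fu and Lin found the exact count.

\begin{Theorem}\cite[Theorems 1.1 and 1.4]{CFL2}\label{C}
Let $\tau=ib$, $p\notin E_\tau[2]$ and $\wp(p)\in\mathbb R$. There are $d_1<\dots<d_8$, given by rational expressions in $e_k,\eta_1,\frac\pi b$, such that $N(p)=6$ if $\wp(p)\in\bigcup_{j=1}^4(d_{2j-1},d_{2j})$, and $N(p)=4$ otherwise. The nontrivial critical points are non-degenerate saddles. Moreover,
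\begin{equation}\label{order}
-\eta_1<\wp(\tfrac14+\tfrac\tau2)<\tfrac{2\pi}b-\eta_1<\wp(\tfrac14).
\end{equation}
\end{Theorem}

For the problem without these assumptions, they proposed the following.

\medskip
\noindent{\bf Conjecture A.} \cite{CFL2} {\it $\mathcal N(\tau)=\{4,6,8,10\}$ for every $\tau$.}
\medskip

They proved it for $\tau=ib$ with $b$ outside a compact interval around $1$. Later, with Song \cite{CFLS}, they showed that all critical points are non-degenerate when $N(p)=10$, and they counted the critical points with $a=\pm\bar a$ on rhombus tori for real $\wp(p)$.

\subsection{New results}
We drop both assumptions of Theorem \ref{C} and compute $\mathcal N(\tau)$ for all $\tau$. As in Theorem \ref{C}, the answer is algebraic in the classical invariants. Put
\[
B:=\frac\pi b,\qquad A:=\eta_1-B,\qquad P(z):=\frac{\wp(z)+A}B .
\]
We use $w=P(p)$ as the parameter. Then $P(p+\frac{\omega_k}2)=\iota_k(w)$, where $\iota_0(w)=w$ and
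\[
\iota_k(w):=\epsilon_k+\frac{c_k}{w-\epsilon_k},\qquad \epsilon_k:=\frac{e_k+A}B,\qquad c_k:=\frac{3e_k^2-g_2/4}{B^2},\qquad k=1,2,3 .
\]
Let $D_k:=\{w:|\iota_k(w)|<1\}$, a disk on the Riemann sphere. Its boundary is the circle $\partial\mathcal B_k$ of \cite{CFL,CFL2}, written in the variable $w$. For $w$ on the unit circle $S^1$ we set $X:=Bw-A$ and
\begin{align*}
\beta(w)&:=\bar w^2\big(6X^2-\tfrac{g_2}2\big),\qquad\qquad T(w):=\re\beta(w),\\
S(w)&:=-B\re\big[\bar w^3(120X^3-18g_2X-12g_3)\big]-5\big(\im\beta(w)\big)^2 .
\end{align*}
The trigonometric polynomial $T$ has degree at most $2$ and mean $6B^2>0$. Finally, let
\[
\mathcal O:=\{w\in S^1: T(w)>0\}\setminus(\overline{D_1}\cup\overline{D_2}\cup\overline{D_3}),
\]
and consider the following two conditions on $\tau$.
\begin{itemize}
\item[(a)] There is $w\in\overline{\mathcal O}$ with $T(w)=0$ and $S(w)<0$.
\item[(b)] There are $k\in\{1,2,3\}$ and $w\in S^1\cap\partial D_k$ with $T(w)>0$ and $T(\iota_k(w))>0$.
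\end{itemize}

\begin{theorem}\label{main}
For every $\tau$ the following statements hold.
\begin{itemize}
\item[(1)] $4$ and $6$ belong to $\mathcal N(\tau)$.
\item[(2)] $8\in\mathcal N(\tau)$ if and only if $\min_{S^1}T<0$.
\item[(3)] $10\in\mathcal N(\tau)$ if and only if {\rm(a)} or {\rm(b)} holds. In this case $8\in\mathcal N(\tau)$ too.
\end{itemize}
In particular, Conjecture A is true for $\tau$ exactly when {\rm(a)} or {\rm(b)} holds.
\end{theorem}

Each of the three possible sets occurs for an open set of tori.

\begin{theorem}\label{examples}\hfill
\begin{itemize}
\item[(1)] $\mathcal N(ib)=\{4,6,8,10\}$ for all $b>0$.
\item[(2)] $\mathcal N(\tau)=\{4,6\}$ for all $\tau$ near $e^{\pi i/3}$.
\item[(3)] Let $0<\varepsilon<\frac16$. If $\im\tau$ is large enough in terms of $\varepsilon$, then
\[
\mathcal N(\tau)=\begin{cases}\{4,6,8,10\}&\text{for } |\re\tau|\le\frac13-\varepsilon,\\[2pt]
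\{4,6,8\}&\text{for } \frac13+\varepsilon\le|\re\tau|\le\frac12 .\end{cases}
\]
\end{itemize}
\end{theorem}

To describe $N(p)$ for an individual $p$, recall from \cite{LW} that
\[
Z(z):=\zeta(z)-Az-B\bar z=-4\pi\,\partial_zG(z).
\]
Define the even functions
\[
\mu(a):=P(a)+\frac{\wp'(a)}{2BZ(a)}\in\mathbb C\cup\{\infty\},\qquad
\Pi(d):=\frac{Z(d)^2-\wp(d)+2A}{2B},
\]
for $a\notin E_\tau[2]$ and $d\ne0$. By Hitchin's formula \cite{Hit,CFL}, $a$ is a critical point of $G_p$ if and only if $\mu(a)=P(p)$. Let
\[
\mathcal D:=\{\mu(a):a\notin E_\tau[2],\ |\Pi(2a)|>1\}.
\]
Let $m$ be the number of trivial critical points that are local minima of $G_p$. Off the four circles, $m$ is the number of disks $D_k$ containing $w$. On the circles it is given by Corollary \ref{count}(3).

\begin{theorem}\label{pointwise}
Let $\tau$ be arbitrary, $p\notin E_\tau[2]$ and $w=P(p)$.
\begin{itemize}
\item[(1)] If $w\in\mathcal D$, which is the case whenever $m=2$, then $N(p)=10-2m$. The nontrivial critical points are then non-degenerate, and exactly one pair of them are saddles.
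\item[(2)] If $w\notin\overline{\mathcal D}$, then $N(p)=6-2m$.
\item[(3)] If $w\in\partial\mathcal D$, then $N(p)\in\{6-2m,8-2m\}$. Moreover, either $w=\mu(a)$ with $|\Pi(2a)|=1$, or $w\in\partial D_k$ and $T(\iota_k(w))\le0$ for some $k$.
\item[(4)] $\mathcal D=\emptyset$ if and only if $T\ge0$. In this case $N(p)=4$ for $w\in\bigcup_k\overline{D_k}$, and $N(p)=6$ otherwise.
\end{itemize}
\end{theorem}

In this language, Theorem \ref{C} finds the real points of $\mathcal D$ on a rectangular torus. In general $\partial\mathcal D$ contains curves defined by a transcendental equation. The difficulty in Theorem \ref{main} is to show that these curves, alone or together with the circles, cannot enclose a region with $N=10$ that (a) and (b) fail to detect. The following result provides this control.

\begin{theorem}\label{two}
Let $d,d'\in E_\tau\setminus E_\tau[2]$.
\begin{itemize}
\item[(1)] If $|\Pi(d)|\le1$, then $|\mu(d)|>1$.
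\item[(2)] If $\Pi(d)=\Pi(d')$ and $d'\ne\pm d$, then one of $|\mu(d)|,|\mu(d')|$ is $<1$ and the other is $>1$.
\item[(3)] If $\Pi(d)=\Pi(\frac{\omega_k}2)$ for some $k\in\{1,2,3\}$, then $|\mu(d)|<1$.
\end{itemize}
Hence $\Pi$ is at most two-to-one on $(E_\tau\setminus\{0\})/\pm$, and a point with $|\Pi|\le1$ or $|\mu|=1$ is alone in its fibre.
\end{theorem}

The idea of reading the sign of a Jacobian from finite-part integrals comes from Chen and Lin \cite{CL}, who used it for the Lam\'e equation and multiple Green functions. We apply it to several Bloch functions at once, which lets us compare different points of a fibre. These Bloch functions are the two-pole functions of Krichever's elliptic Calogero--Moser theory \cite{Kr}. We also use the anti-holomorphic dynamics of \cite{BE,CFL}. Up to normalization, $\Pi$ already appears in Tkachenko's work on oscillations of vortex lattices \cite{Tk}.

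\subsection{Application to the curvature equation}
By \cite{CFL}, the even solutions of
\begin{equation}\label{mfe}
\Delta u+e^u=4\pi(\delta_p+\delta_{-p})\quad\text{on }E_\tau
\end{equation}
correspond bijectively to the pairs of nontrivial critical points of $G_p$. So Theorem \ref{main} has the following consequence.

\begin{corollary}
As $p$ ranges over $E_\tau\setminus E_\tau[2]$, the number of even solutions of \eqref{mfe} takes exactly the values $0,1$ if $T\ge0$, the values $0,1,2,3$ if {\rm(a)} or {\rm(b)} holds, and the values $0,1,2$ in all other cases.
\end{corollary}

Section \ref{s2} collects the local theory and a counting lemma. Theorem \ref{two} is proved in Section \ref{s3}, and its topological consequences in Section \ref{s4}. We prove Theorems \ref{pointwise} and \ref{main} in Section \ref{s5}, and Theorem \ref{examples} in Section \ref{s6}.

\section{Preliminary: Counting critical points}\label{s2}

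Unless stated otherwise, we allow $p\in E_\tau[2]$, in which case $G_p$ is a translate of $G$. By Theorems \ref{A} and \ref{B}, critical points are isolated and the fibres of $\mu$ are finite. Since $G_{p+\omega_k/2}(z)=G_p(z+\frac{\omega_k}2)$, the problem is invariant under the group $\{\iota_k\}$, and
\begin{equation}\label{equiv}
\mu(a+\tfrac{\omega_k}2)=\iota_k(\mu(a)).
\end{equation}
We have $\partial_zZ=-BP$ and $\partial_{\bar z}Z=-B$. Thus $\Phi:=2bG_p$ satisfies
\begin{equation}\label{hess}
2\Phi_{z\bar z}=1,\qquad 2\Phi_{zz}=\tfrac12\big(P(z+p)+P(z-p)\big),\qquad \det D^2\Phi=1-|2\Phi_{zz}|^2 .
\end{equation}
So $\frac{\omega_k}2$ is a non-degenerate minimum for $w\in D_k$, is degenerate for $w\in\partial D_k$, and is a non-degenerate saddle for the other $p\ne\frac{\omega_k}2$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] At a nontrivial critical point $a$ we have $\det D^2\Phi(a)=1-|\Pi(2a)|^2$.
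\item[(2)] The Jacobian of $\Pi$ at $d\notin E_\tau[2]$ has the sign of $|\mu(d)|-1$.
\item[(3)] As $d\to0$, with $w:=-\bar d/d$,
\begin{equation}\label{exp}
\Pi(d)=w\Big(1-\frac{\beta(w)}{12B}|d|^2\Big)+O(|d|^4),\qquad
\mu(d)=w\Big(1+\frac{\beta(w)}{6B}|d|^2\Big)+O(|d|^4).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $u=a+p$ and $v=a-p$. Since $Z(u)+Z(v)=0$, we have $Z(2a)=\zeta(u+v)-\zeta(u)-\zeta(v)$. By the addition theorem its square is $\wp(u)+\wp(v)+\wp(2a)$. Hence $2\Phi_{zz}(a)=\Pi(2a)$.

(2) We compute $\partial_{\bar z}\Pi=-Z$ and $\partial_z\Pi=-ZP-\frac{\wp'}{2B}$. The latter equals $-Z\mu$ if $Z\neq0$, and is nonzero if $Z=0$.

(3) Insert $Z(d)=d^{-1}+Xd-\frac{g_2}{60}d^3+O(|d|^5)$ and the Laurent series of $\wp$, and use $d^2=-\bar w|d|^2$.
\end{proof}

Let $a$ be a degenerate critical point. As $\Delta\Phi=2$, we can translate and rotate so that $a=0$ and $\Phi=\Phi(0)+y^2+O(|z|^3)$, where $z=x+iy$. The equation $\Phi_y=0$ defines a curve $\gamma(x)=x+iO(x^2)$. The \emph{reduced function} $\phi(x):=\Phi(\gamma(x))$ satisfies
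\[
\phi'(x)=cx^r+O(x^{r+1}),\qquad c\ne0,\quad r\ge2 .
\]
We call $r$ the \emph{order} of $a$. The index of $\nabla G_p$ at $a$ is $0$ for even $r$, and is the sign of $c$ for odd $r$. Thus every critical point has index $-1$, $0$ or $1$, and the index is $1$ exactly at the local minima. Local minima are strict, so they persist when $p$ is perturbed.

A degenerate trivial critical point has odd order. Suppose $|w|=1$, and choose $v$ with $v^2=-\bar w$. By \eqref{hess},
\[
\Phi(vz)=\Phi(0)+y^2+\re\Big[\frac{\bar w^2\wp''(p)}{24B}z^4-\frac{\bar w^3\wp^{(4)}(p)}{720B}z^6\Big]+O(|z|^8).
\]
Here $\wp''(p)=6X^2-\frac{g_2}2$ and $\wp^{(4)}(p)=120X^3-18g_2X-12g_3$. Eliminating $y$, we obtain
\begin{equation}\label{red}
\phi(x)=\Phi(0)+\frac{T(w)}{24B}x^4+\frac{S(w)}{720B^2}x^6+O(x^8).
\end{equation}

We now give each critical point a \emph{weight}. Non-degenerate saddles have weight $0$. The following points have weight $2$:
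\begin{itemize}
\item nontrivial points that are degenerate local minima or have order $\ge4$;
\item trivial points that are local minima of order $5$ or have order $\geq 7$.
\end{itemize}
All other critical points have weight $1$. The next lemma extends the count of attracting fixed points in \cite{BE,CFL} to parabolic ones.

\begin{lemma}\label{weight}
The weights of the critical points of $G_p$, taken modulo $z\mapsto-z$, add up to at most $2$. If $p\in E_\tau[2]$, they add up to at most $1$.
\end{lemma}

\begin{proof}
The critical points of $G_p$ are the fixed points of the anti-meromorphic map
\[
F(z):=z-\nabla\Phi(z)=\frac1{2B}\,\overline{\big(\zeta(z+p)+\zeta(z-p)-2Az\big)} .
\]
It commutes with the group $\Gamma$ of maps $z\mapsto\pm z+\omega$, $\omega\in\Lambda_\tau$. Its ramification points are the zeros of $P(z+p)+P(z-p)$. They form at most two $\Gamma$-orbits, and one if $p\in E_\tau[2]$. Since $F(z)-z$ is bounded outside small disks around the poles, $F$ has no finite asymptotic value.

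A non-degenerate minimum is an attracting fixed point. At a degenerate point, in the coordinates above, $F(z)=\bar z+O(|z|^2)$ and $F(\gamma(x))=\gamma(x)-\phi'(x)$. Hence $F^2(\gamma(x))=\gamma(x)-2cx^r+O(x^{r+1})$, where $F^2=F\circ F$. As $F^2$ is holomorphic,
\[
F^2(z)=z-2cz^r+O(z^{r+1}).
\]
So there are $r-1$ attracting petals, in the directions $cz^{r-1}>0$; see \cite[\S10]{Mil}.

Each attracting fixed point and each petal attracts the $F$-orbit of a ramification point. We recall Fatou's argument. We may assume that the fixed point is unramified. Choose a simply connected neighbourhood or petal $U$ on which $F^2$ is conjugate to a linear contraction of a disk, or to $t\mapsto t+1$ on a right half plane. Let $U_n$ be the component of $F^{-2n}(U)$ containing $U$. If no orbit of a ramification point met $U$, then $F^{2n}:U_n\to U$ would be a covering, hence a bijection. The conjugacy would then extend to a conformal map of $\bigcup_nU_n$ onto $\mathbb C$. This is impossible, since $\bigcup_n U_n\subset\mathbb C$ omits the poles.

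The map $F$ acts on the attracting directions by complex conjugation. At a trivial point, $z\mapsto-z$ acts on them as well. Different orbits of directions need different $\Gamma$-orbits of ramification points, and so do $\Gamma$-inequivalent fixed points. It remains to see that a point of weight $2$ has at least two orbits of directions.

At a nontrivial point an orbit has at most two elements, and for a local minimum $\{1\}$ and $\{-1\}$ are orbits. At a trivial point an orbit has at most four elements, and for a local minimum of order $5$ the orbits are $\{\pm1\}$ and $\{\pm i\}$.
\end{proof}

In particular, total weight $2$ forces $p\notin E_\tau[2]$; we use this without comment. Let $n_+,n_0,n_-$ be the numbers of pairs of nontrivial critical points of index $1,0,-1$.

\begin{corollary}\label{count}
\begin{itemize}
\item[(1)] If $p\notin E_\tau[2]$, then
\[
1\le m+n_+\le2-n_0,\qquad n_-=m+n_+-1,\qquad N(p)=2+2m+4n_++2n_0 .
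\]
In particular, $N(p)=10$ if and only if $n_+=2$.
\item[(2)] If $m+n_+=2$, then any degenerate critical point is a trivial point $\frac{\omega_k}2$ with $T(\iota_k(w))>0$.
\item[(3)] A degenerate point $\frac{\omega_k}2$ fails to be a local minimum if and only if, at $\iota_k(w)$, either $T<0$, or $T=0$ and $S<0$.
\item[(4)] No three of the closed disks $\overline{D_k}$ have a common point. If $w\in\partial D_j\cap\partial D_k$ with $j\ne k$, then $T(\iota_j(w))>0$ or $T(\iota_k(w))>0$.
\item[(5)] Let $a$ be a critical point of index $0$. Then arbitrarily close to $p$ there are parameters with $m+n_+=2$, and also parameters with no critical point in a fixed neighbourhood of $a$.
\end{itemize}
\end{corollary}

\begin{proof}
$G_p$ has a global minimum, and its weight is positive. By the Poincar\'e--Hopf theorem the indices add up to $-2$ when $p\notin E_\tau[2]$. This reads $m-(4-m)+2n_+-2n_-=-2$. Now (1) and (2) follow from Lemma \ref{weight} and \eqref{red}.

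For (3), by \eqref{red} only the case $T=S=0$ needs an argument. Then the point has weight $2$, so it is the global minimum. The first claim in (4) is immediate from Lemma \ref{weight}. In the second, both degenerate points must have weight $1$, and one of them is the global minimum. That one has order $3$, so $T>0$ there.

In (5), $a$ is nontrivial and has weight $1$, so its order is $2$. The function $p\mapsto Z(a+p)+Z(a-p)$ is holomorphic, with derivative $\wp(a-p)-\wp(a+p)\ne0$. Hence the reduced function at the parameter $p+h$ satisfies
\[
\phi'(x)=cx^2+L(h)+O(|x|^3+|xh|+|h|^2)
\]
with a nonzero real linear form $L$. Let $h\to0$ along a ray. If $cL(h)>0$, there is no zero near $0$. If $cL(h)<0$, then $\phi'$ changes sign twice, which produces a new local minimum.
\end{proof}

\section{Finite-part integrals: Proof of Theorem \ref{two}}\label{s3}

A meromorphic function $h$ on $\mathbb C$ has \emph{multiplier} $\chi$ if $h(z+\omega)=\chi(\omega)h(z)$ for all $\omega\in\Lambda_\tau$. Here $\chi$ is always a character with $|\chi|=1$, so that $|h|$ is defined on $E_\tau$.

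\begin{lemma}\label{area}
Let $h$ have multiplier $\chi$ and be holomorphic on $E_\tau$ except at finitely many points $z_j$, where $h=\alpha_j(z-z_j)^{-2}+O(1)$. Let $E^\delta$ be $E_\tau$ with the disks $|z-z_j|<\delta$ removed. Then
\[
\int_{E^\delta}|h|^2\,dxdy=\frac{\pi}{\delta^2}\sum_j|\alpha_j|^2+b\,J(h)+o(1)\qquad(\delta\to0).
\]
Here $J(h)=0$ if $\chi\ne1$. If $\chi=1$, write $h=\sum_j\alpha_j(\wp(z-z_j)+A)+\kappa$; then $J(h)=|\kappa|^2-B^2|\sum_j\alpha_j|^2$.
\end{lemma}

\begin{proof}
As $h$ has no residues, it has a meromorphic primitive $U$, and $U(z+\omega)=\chi(\omega)U(z)+C_\omega$. Apply Stokes' theorem to $\frac1{2i}\bar U\,dU$ on a period parallelogram with the disks removed. The circle around $z_j$ contributes $\pi|\alpha_j|^2\delta^{-2}+O(\delta^2)$.

Suppose $\chi\ne1$. The relation $(\chi(\omega)-1)C_{\omega'}=(\chi(\omega')-1)C_\omega$ shows that adding a constant to $U$ makes all $C_\omega$ vanish. Then opposite sides cancel.

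Suppose $\chi=1$. Then the sides contribute $\im(\overline{C_1}C_\tau)$. Since $\zeta(z+\omega)-\zeta(z)=A\omega+B\bar\omega$, we have $C_\omega=\kappa\omega-B\bar\omega\sum_j\alpha_j$. This gives the stated value.
\end{proof}

\begin{lemma}\label{circles}
The four circles $\partial D_k$ are distinct, and no $D_j$ contains another. For $j\ne k$, either $D_j\cap D_k=\emptyset$, or $\partial D_j$ and $\partial D_k$ cross at two points.
\end{lemma}

\begin{proof}
For $k\neq0$ let $h_1=\wp(z)-e_k$ and $h_2=\wp(z+\frac{\omega_k}2)-e_k$, so that $h_1h_2=B^2c_k$. Polarizing Lemma \ref{area} gives
\[
\frac1b\int_{E_\tau}h_1\overline{h_2}\,dxdy=B^2(|\epsilon_k|^2-1).
\]
The integrand has constant modulus $B^2|c_k|$ and non-constant argument. Hence $|c_k|>\big||\epsilon_k|^2-1\big|$. So $\partial D_k=\iota_k(S^1)$ is either a line or a circle of radius $|c_k|/\big||\epsilon_k|^2-1\big|>1$. By symmetry, all four circles are distinct.

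The disks $D_j$ and $D_k$ are exchanged by an involution, so neither contains the other. If they meet but their boundaries do not cross, then $\overline{D_j}\cup\overline{D_k}$ is the whole sphere. By symmetry, the same holds for the other two disks. Then a point of $D_j\cap D_k$ lies in a third closed disk, contrary to Corollary \ref{count}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Put $\xi=\Pi(d)$, and choose $q\in\mathbb C\setminus\Lambda_\tau$, depending only on $\xi$, with
\begin{equation}\label{q}
\wp(q)=2A-2B\xi=\wp(d)-Z(d)^2 .
\end{equation}

{\bf Step 1.} We derive a general inequality.

Call $\psi\not\equiv0$ \emph{admissible} if it has a multiplier, is holomorphic outside $\pm\frac q2+\Lambda_\tau$, and has no constant terms there:
\[
\psi(\pm\tfrac q2+t)=c^\pm t^{-1}+O(t).
\]
Lemma \ref{area} applies to the product of any two admissible functions. Let $\psi_i$ be admissible functions with distinct multipliers. Let $t_i$ be real numbers, not all zero, with $\sum t_i|c_i^+|^2=\sum t_i|c_i^-|^2=0$.

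Then $H:=\sum t_i|\psi_i|^2$ is bounded. Also $H\not\equiv0$. Indeed, otherwise $\sum t_i\psi_i(z)\overline{\psi_i(z')}$ would vanish for all $z,z'$, while functions with distinct multipliers are linearly independent. Apply Lemma \ref{area} to each term of $H^2=\sum t_it_j|\psi_i\psi_j|^2$. The terms in $\delta^{-2}$ cancel, and we get
\begin{equation}\label{pos}
\sum_{i,j}t_it_j\,J(\psi_i\psi_j)=\frac1b\int_{E_\tau}H^2\,dxdy>0 .
\end{equation}

{\bf Step 2.} We construct admissible functions and compute $J$.

The elliptic function $\psi_0:=\zeta(z+\frac q2)-\zeta(z-\frac q2)-\zeta(q)$ is admissible, with $|c^\pm|=1$. Its square is $\wp(z+\frac q2)+\wp(z-\frac q2)+\wp(q)$. Hence
\begin{equation}\label{J0}
J(\psi_0^2)=4B^2(|\xi|^2-1).
\end{equation}

Next write $Z=Z(d)$, and let
\[
\varphi(z):=\frac{\sigma(z+d)}{\sigma(z)\sigma(d)}e^{-(Ad+B\bar d)z}=\frac1z+Z-\frac{\wp(q)}2z+O(z^2).
\]
Its multiplier is $\chi_d(\omega)=e^{B(\bar\omega d-\omega\bar d)}$, and $d\mapsto\chi_d$ is an injective homomorphism on $E_\tau$. Also $\varphi(q)\varphi(-q)=\wp(d)-\wp(q)=Z^2$. Therefore the system
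\begin{equation}\label{sys}
c^+Z+c^-\varphi(q)=0,\qquad c^+\varphi(-q)+c^-Z=0
\end{equation}
has a nonzero solution. For this solution,
\[
\psi_d(z):=c^+\varphi(z-\tfrac q2)+c^-\varphi(z+\tfrac q2)\qquad\text{and}\qquad\check\psi_d(z):=\psi_d(-z)
\]
are admissible, with multipliers $\chi_d$ and $\chi_{-d}$. We claim that
\begin{equation}\label{Jd}
J_d:=J(\psi_d\check\psi_d)\ \text{ has the sign of }\ |\mu(d)|-1 .
\end{equation}

If $Z=0$, then $\mu(d)=\infty$. As $d\notin E_\tau[2]$, the numbers $\varphi(\pm q)$ are not both zero, so $c^+c^-=0$. Hence $\psi_d\check\psi_d$ is a nonzero constant, and $J_d>0$.

If $Z\ne0$, we can normalize $c^+c^-=-1$. By \eqref{sys},
\[
\psi_d(\pm\tfrac q2+t)=c^\pm\Big[\frac1t-\Big(\frac{\wp(q)}2+Z\frac{\varphi'}{\varphi}(\pm q)\Big)t+O(t^2)\Big].
\]
By the addition theorem for $\zeta$ and \eqref{q},
\[
\frac{\varphi'}\varphi(q)+\frac{\varphi'}\varphi(-q)=2Z+\frac{\wp'(d)}{\wp(d)-\wp(q)}=2Z+\frac{\wp'(d)}{Z^2}.
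\]
So the even elliptic function $\psi_d\check\psi_d$ equals $t^{-2}-\wp(q)-2Z^2-\wp'(d)/Z+O(t)$ at $\frac q2+t$. It follows that
\[
\psi_d\check\psi_d=\big(\wp(z-\tfrac q2)+A\big)+\big(\wp(z+\tfrac q2)+A\big)-2B\mu(d).
\]
Thus $J_d=4B^2(|\mu(d)|^2-1)$, which proves \eqref{Jd}.

{\bf Step 3.} We choose $H$.

Put $H_d^\pm:=|\psi_d|^2\pm|\check\psi_d|^2$. For an even or odd $H$, the two conditions on the $t_i$ are equivalent. Only products with multiplier $1$ contribute to \eqref{pos}.

For (1), take $H=t|\psi_0|^2-H_d^+$ with $t=|c^+|^2+|c^-|^2$. Then $t^2J(\psi_0^2)+2J_d>0$. By \eqref{J0}, $|\xi|\le1$ implies $J_d>0$.

For (2), the points $d$ and $d'$ share the same $q$. For each sign choose $(t,t')\neq(0,0)$ such that $H=tH_d^\pm+t'H_{d'}^\pm$ satisfies the condition of Step 1. Then $\pm(t^2J_d+t'^2J_{d'})>0$. So one of $J_d,J_{d'}$ is positive and one is negative.

For (3), we have $\wp(q)=e_k$. Hence $2q\in\Lambda_\tau$ and $Z\ne0$, so $|\varphi(q)|=|\varphi(-q)|=|Z|$ and $|c^+|=|c^-|$. We may therefore take $H=H_d^-$, which gives $J_d<0$.

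The last assertion follows from (1)--(3), because the three values $\Pi(\frac{\omega_k}2)$ are distinct.
\end{proof}

\section{The map $\Pi$: Global properties}\label{s4}

The quotient $M:=(E_\tau\setminus\{0\})/\pm$ is a plane. We complete it to a closed disk $\overline M$ by adding, for each $w\in S^1$, a point $[w]$, which is the limit of $d\to0$ with $-\bar d/d\to w$. By \eqref{exp}, $\Pi$ extends continuously to $\overline M$ with $\Pi([w])=w$. Moreover,
\begin{equation}\label{collar}
\text{near $[w]$ in $M$:}\qquad
\begin{cases}|\Pi|<1<|\mu|&\text{if }T(w)>0,\\ |\mu|<1<|\Pi|&\text{if }T(w)<0.\end{cases}
\end{equation}
Recall that $T$ is positive somewhere and has finitely many zeros.

Let $V$ be a component of $\{|\Pi|>1\}\subset M$. Since $\Pi$ is bounded and maps $\partial V\subset\overline M$ into $S^1$, its Brouwer degree on $V$ is zero at every $\xi$ with $|\xi|>1$. Hence every $d\in V\setminus E_\tau[2]$ with $|\mu(d)|\ne1$ has a \emph{partner} in $V$, that is, a second point with the same value of $\Pi$.

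\begin{lemma}\label{reach}
The closure of each component $V$ of $\{|\Pi|>1\}$ contains a point $[w]$ with $T(w)<0$.
\end{lemma}

\begin{proof}
By \eqref{collar}, $V$ is not dense in $M$. So its boundary in $M$ is infinite, and contains some $d\notin E_\tau[2]$. We have $|\Pi(d)|=1$. By Theorem \ref{two}(1) and Lemma \ref{basic}(2), $\Pi$ is a diffeomorphism on a small neighbourhood $U$ of $d$. Moving $d$ along $\partial V$, we may assume that $w:=\Pi(d)$ satisfies $T(w)\neq0$.

If $T(w)>0$, then points near $[w]$ are mapped into $\Pi(U)\cap D_0$. Such values would have two preimages, contrary to Theorem \ref{two}. Thus $T(w)<0$.

Now take $d_n\in V$ with $d_n\to d$. Their partners lie in $V\setminus U$, and accumulate only at points of $\overline M$ where $\Pi=w$. By Theorem \ref{two}, the only such point other than $d$ is $[w]$.
\end{proof}

Let $\mathcal F:=\{d\in M\setminus E_\tau[2]:|\mu(d)|=1\}$. This is the zero set of the Jacobian of $\Pi$, a nonzero real analytic function. So $\mathcal F$ is nowhere dense, and all but countably many of its points have arbitrarily small neighbourhoods that $\mathcal F$ divides into two components.

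\begin{lemma}\label{island}
There is no nonempty open set $V\subset M$ whose boundary in $\overline M$ lies in $\mathcal F$ with finitely many exceptions.
\end{lemma}

\begin{proof}
Suppose that $V$ exists. Removing $\mathcal F$ and the half periods from $V$ preserves the hypothesis. So we may assume that $\Pi$ is a local diffeomorphism on $V$. Then $\Omega:=\Pi(V)$ is open, and
\[
\partial\Omega\subset\Pi(\mathcal F\cap\partial V)\cup K
\]
for a finite set $K$. We enlarge $K$ to contain the three values $\Pi(\frac{\omega_k}2)$.

Choose $[w]\notin\overline V$ with $T(w)>0$. By \eqref{collar}, there is a nonempty open set $U\subset M\setminus\overline V$ on which $|\Pi|<1$. By Theorem \ref{two}, $\Pi(U)$ is infinite and misses $\Omega$, and the connected set $D_0\setminus K$ misses $\partial\Omega$. Therefore $\Omega\subset\{|\xi|>1\}$.

The closed set $Y:=M\cap\Pi^{-1}(\overline\Omega)$ contains $V$ and misses $U$. A countable set cannot separate the plane, so the boundary of $Y$ in $M$ is uncountable. Let $d$ be a point of this boundary with $\Pi(d)\notin K$; this excludes finitely many points. Then $\Pi(d)\in\partial\Omega$. As points of $\mathcal F$ are alone in their fibres, $d\in\mathcal F\cap\partial V$. We can choose $d$ so that it has a neighbourhood $U'$, with $\Pi(U')\cap K=\emptyset$, which $\mathcal F$ divides into two components. The image of each component misses $\partial\Omega$.

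Take $d_n\in V$ with $d_n\to d$. Their partners $d_n'$ also tend to $d$, because $|\Pi(d)|>1$ and $d$ is alone in its fibre. By Theorem \ref{two}(2), the Jacobian has opposite signs at $d_n$ and $d_n'$. So these points lie in different components of $U'\setminus\mathcal F$, and both components are mapped into $\Omega$. Hence $U'\subset Y$, which contradicts $d\in\partial Y$.
\end{proof}

\section{General torus: Proof of main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{pointwise}]
By Lemma \ref{basic}(1), $w\in\mathcal D$ if and only if $G_p$ has a nontrivial non-degenerate saddle. By Theorem \ref{A} and Corollary \ref{count}(1)--(2), this is equivalent to $m+n_+=2$. So $\mathcal D$ is open, and (1) follows.

If $w\notin\mathcal D$, then $N(p)=6-2m+2n_0$ with $n_0\le1$. By Corollary \ref{count}(5), $n_0=1$ forces $w\in\overline{\mathcal D}$. This gives (2) and the first part of (3).

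Let $w\in\partial\mathcal D$. Write $w=\lim\mu(a_n)$ with $|\Pi(2a_n)|>1$ and $a_n\to a$. If $a\notin E_\tau[2]$, then $w=\mu(a)$ and $|\Pi(2a)|=1$. If $a=\frac{\omega_k}2$, then \eqref{equiv} and \eqref{exp} give $w\in\partial D_k$ and $T(\iota_k(w))\le0$.

The equivalence in (4) follows from \eqref{collar} and Lemma \ref{reach}. Suppose $\mathcal D=\emptyset$, so that $m\le 1$. If $w\in\partial D_k$, then $\frac{\omega_k}2$ is a local minimum, since otherwise moving $w$ into $D_k$ would give $m+n_+=2$. Thus $m=1$ exactly on $\bigcup_k\overline{D_k}$, and (2) completes the proof.
\end{proof}

The next two lemmas prove the necessity of (a) or (b). Let $\mathcal O'$ be the set of $w\in\mathcal O$ with $n_+=1$. It is open in $S^1$. On $\mathcal O'$ we have $m=n_+=n_-=1$ and $N=8$.

\begin{lemma}\label{tocircle}
If $10\in\mathcal N(\tau)$, then $\mathcal O'\ne\emptyset$.
\end{lemma}

\begin{proof}
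Let $N(p)=10$. By Corollary \ref{count}, $w\notin\bigcup_k\overline{D_k}$, and $w=\mu(a_0)$ for some $a_0$ in the open set
\[
\Sigma:=\{a\in E_\tau\setminus E_\tau[2]:|\Pi(2a)|>1\}.
\]
By Lemma \ref{reach}, we can join $2a_0$ within $\{|\Pi|>1\}$ to a small $d$ that is arbitrarily close to a point $[w']$ with $T(w')<0$. Lift this path under $a\mapsto 2a$. We get a path in $\Sigma$ from $a_0$ to some $a_1=\frac{\omega_k}2\pm\frac d2$. By \eqref{equiv} and \eqref{collar}, $\mu(a_1)\in D_k$.

By Lemma \ref{circles}, there are only finitely many $a$ for which $\mu(a)$ lies on two of the circles. Perturb the path to avoid them, and consider its first point with $\mu(a)\in\bigcup_k\overline{D_k}$. After applying a symmetry, $\mu(a)\in S^1\setminus\bigcup_{k\ge1}\overline{D_k}$. Since $\mu(a)\in\mathcal D$, we have $m+n_+=2$ there. Corollary \ref{count}(2) gives $T(\mu(a))>0$. Hence $\mu(a)\in\mathcal O'$.
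\end{proof}

\begin{lemma}\label{ends}
If $\mathcal O'\neq\emptyset$, then {\rm(a)} or {\rm(b)} holds.
\end{lemma}

\begin{proof}
Let $I$ be a component of $\mathcal O'$. Since $\mathcal D\ne\emptyset$, $T$ is negative somewhere. So $I$ is an open arc with two distinct endpoints. For $w\in I$, the nontrivial critical points are a pair of minima $a_+(w)$ and a pair of saddles $a_-(w)$. They are non-degenerate by Corollary \ref{count}(2). As $\mu(a_\pm(w))=w$, they trace two disjoint simple arcs in $\mathcal F$.

Let $w$ tend to an endpoint $w_*$. The cluster set of each of $a_+$ and $a_-$ in $E_\tau/\pm$ is connected, and lies in the finite set $\mu^{-1}(w_*)\cup E_\tau[2]$. So the limits $a_\pm^*$ exist. If a limit is $\frac{\omega_k}2$, then $w_*\in\partial D_k$ by \eqref{equiv} and \eqref{exp}. If it is $0$, then the arc tends to $[w_*]$ in $\overline M$. In all cases the limits are critical points for the parameter $w_*$.

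Suppose $a_+^*=a_-^*$ at both endpoints. Then the closure of the two arcs contains a Jordan curve in $\overline M$, with at most two points outside $\mathcal F$. Its interior contradicts Lemma \ref{island}. So there is an endpoint $w_*$ with $a_+^*\ne a_-^*$.

For $w\in I$, the point $0$ has index $1$ and the other trivial points have index $-1$. Indices add when critical points merge. Hence $a_+^*\neq0$, as $0$ would otherwise have index $3$. Two cases remain.

{\bf Case 1.} $a_-^*=0$. Then $0$ has index $-1$ at $w_*$, while $T(w_*)\ge0$. By Corollary \ref{count}(3), $T(w_*)=0$ and $S(w_*)<0$. So (a) holds.

{\bf Case 2.} $a_-^*\ne0$. Then both $0$ and $a_+^*$ have index $1$, whether or not $a_+^*$ is trivial. Thus $m+n_+=2$ at $w_*$, and Corollary \ref{count}(2) applies. In particular $T(w_*)>0$. If $a_+^*$ were nontrivial, the other three trivial points would be non-degenerate saddles, and $w_*$ would belong to $\mathcal O'$. This is impossible. So $a_+^*=\frac{\omega_k}2$ with $k\ne0$. Then $w_*\in\partial D_k$ and $T(\iota_k(w_*))>0$, so (b) holds.
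\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} The number $10$.

If $10\in\mathcal N(\tau)$, then Lemmas \ref{tocircle} and \ref{ends} show that $8\in\mathcal N(\tau)$ and that (a) or (b) holds.

Suppose (a) holds at $w$. Then $0$ is not a local minimum, so there is a global minimum $a\ne0$. Take $w'\in\mathcal O$ close to $w$. For this parameter, $0$ is a local minimum, and there is another one near $a$. Now move $w'$ slightly out of $\overline{D_0}$. Both minima persist, and all trivial points are saddles. Hence $n_+=2$ and $N=10$.

Suppose (b) holds at $w$. Then $0$ and $\frac{\omega_k}2$ are local minima. By Lemma \ref{circles}, there are parameters outside $\overline{D_0}\cup\overline{D_k}$ arbitrarily close to $w$. For these, both minima persist as nontrivial ones, so again $N=10$. This proves (3).

{\bf Step 2.} The number $8$.

If $T\ge0$, then $8\notin\mathcal N(\tau)$ by Theorem \ref{pointwise}(4). Otherwise take $w\in\mathcal D$. If $m=1$, then $N=8$. If $m=0$, then $N=10$, and Step 1 applies.

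If $m=2$, then by Lemma \ref{circles} two of the circles have a common point. By Corollary \ref{count}(4) and symmetry, there is $w'\in S^1\cap\partial D_k$ with $k\ne0$ and $T(w')>0$. By Lemma \ref{circles}, $w'$ is a limit of points of $D_k\setminus\overline{D_0}$. At such points near $w'$ we have $m=n_+=1$, so $N=8$. This proves (2).

{\bf Step 3.} The number $6$.

For all but finitely many $a$ we have $\mu(a)=P(p)$ with $p\notin E_\tau[2]$, and then $N(p)\ge6$. If $T\ge0$, this gives $N(p)=6$.

Otherwise choose $w\in S^1$ with $T(w)<0$ that lies on no other circle. Then $0$ has weight $1$ and is not a minimum, so $m+n_+=1$ and $n_0=0$. If $n_+=1$, then $N=6$. If $m=1$, then $w\in D_k$ for some $k\neq0$, and $N=6$ on the nonempty set $D_0\cap D_k$.

{\bf Step 4.} The number $4$.

Assume that $4\notin\mathcal N(\tau)$. We claim that no $w\in D_0$ has a degenerate nontrivial critical point $a$. If it did, then $0$ and $\pm a$ would use up the total weight, and $a$ would not be a minimum. So $m=1$ and $n_+=n_-=0$, and $a$ would have index $0$. Corollary \ref{count}(5) would then give a nearby parameter with $N=4$. This proves the claim.

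Consider the open set
\[
V:=\{a\in M\setminus E_\tau[2]:|\mu(a)|<1,\ |\Pi(2a)|<1\}.
\]
The sets $D_0\cap\overline{D_k}$, $k=1,2,3$, are disjoint, relatively closed, proper subsets of the connected set $D_0$. So some $w\in D_0$ lies in none of them, and we may take it with $p\notin E_\tau[2]$. There $m=1$, $n_0=0$ and $N\ne4$. Hence $n_+=1$, and $V\ne\emptyset$.

By the claim, each boundary point of $V$ in $M\setminus E_\tau[2]$ lies in $\mathcal F$. By \eqref{collar}, a point $[w]$ can lie in $\partial V$ only if $T(w)=0$. This contradicts Lemma \ref{island}, and (1) is proved.
\end{proof}

\section{Rectangular, hexagonal and long tori}\label{s6}

\begin{proof}[Proof of Theorem \ref{examples}]
(1) Let $\tau=ib$. By \eqref{order}, $|P(\frac14+\frac\tau2)|<1<|P(\frac14)|$. So there is $p=\frac14+iy$ with $w=P(p)\in S^1$. Since $p+\frac12=1-\bar p$, we have $\iota_1(w)=\bar w$. As $A$ and $g_2$ are real, $T(\bar w)=T(w)$. By Corollary \ref{count}(4), this common value is positive. So (b) holds.

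(2) For $\tau=e^{\pi i/3}$ we have $A=g_2=0$, so $T\equiv6B^2$. Hence $T>0$ for all nearby $\tau$.

(3) Write $\tau=x+ib$ and $Q=e^{\pi i\tau}$, and let $b\to\infty$. All estimates below are uniform in $x$. We use the classical expansions
\begin{gather*}
\eta_1=\tfrac{\pi^2}3(1-24Q^2)+O(Q^4),\qquad g_2=\tfrac{4\pi^4}3(1+240Q^2)+O(Q^4),\\
\wp(t)+\eta_1=\frac{\pi^2}{\sin^2\pi t}+O(Q^2),\qquad
\wp(t+\tfrac\tau2)+\eta_1=-8\pi^2\sum_{n\ge1}\frac{nQ^n\cos2\pi nt}{1-Q^{2n}},
\end{gather*}
where $t$ is real. Put $u=B(1+w)=\wp(p)+\eta_1$ and $u_k=B(1+\iota_k(w))$. Then $w\in D_k$ if and only if $|u_k-B|<B$. For $w=e^{i\theta}$ with $|\theta|\le\pi$, we have $u=2B\cos\frac\theta2\,e^{i\theta/2}$. From $6X^2-\frac{g_2}2=6u^2-12\eta_1u+6\eta_1^2-\frac{g_2}2$ we obtain
\begin{equation}\label{Tas}
T(w)=2\pi b|u|^2\big(1-2\cos\theta+O(b^{-1})\big)-192\pi^4\re(\bar w^2Q^2)+O(|Q|^4).
\end{equation}
For $k=2,3$, with the upper sign for $k=2$, the formula for $\iota_k$ gives
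\begin{equation}\label{uk}
\big(u+O(Q)\big)\big(u_k+O(Q)\big)=\pm16\pi^4Q\,(1+o(1)).
\end{equation}
If $|\theta|\le\frac{2\pi}3$, then $B\le|u|\le2B$, so $u_k=\pm16\pi^4Qu^{-1}(1+o(1))$ is exponentially small. Put $\lambda(\theta):=\cos(\pi x-\frac\theta2)$. For fixed $\delta>0$, large $b$ and $|\theta|\le\frac{2\pi}3$, it follows that
\begin{equation}\label{in}
\lambda(\theta)\ge\delta\ \Rightarrow\ w\in D_2\setminus\overline{D_3},\qquad
\lambda(\theta)\le-\delta\ \Rightarrow\ w\in D_3\setminus\overline{D_2}.
\end{equation}

{\bf Case 1.} $|x|\le\frac13-\varepsilon$.

By \eqref{in}, the arc $|\theta|\le\frac\pi3+\varepsilon$ lies in $D_2$. So $S^1$ and $\partial D_2$ cross, by Lemma \ref{circles}. At any common point we have $|\theta|>\frac\pi3+\varepsilon$ and $|u_2|\le2B$. Then \eqref{uk} gives $|u|\ge b|Q|$ for large $b$, and \eqref{Tas} gives $T>0$. Since $\iota_2$ permutes the common points, (b) holds.

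{\bf Case 2.} $\frac13+\varepsilon\le|x|\le\frac12$.

Now $\re Q^2\le-\frac12|Q|^2$. For $|\theta|\ge\pi-\frac1{10}$, the first term in \eqref{Tas} is nonnegative, and the second is positive and dominates the error. For the other $\theta$ with $\big||\theta|-\frac\pi3\big|\geq\varepsilon$, the first term dominates. Therefore
\[
T<0\ \text{ for }|\theta|\le\tfrac\pi3-\varepsilon,\qquad T>0\ \text{ for }|\theta|\ge\tfrac\pi3+\varepsilon .
\]
In particular $8\in\mathcal N(\tau)$.

On $|\theta|\le\frac{2\pi}3$, the function $\lambda$ has exactly one zero. It is simple and satisfies $|\theta|=\pi(1-2|x|)\le\frac\pi3-2\pi\varepsilon$. By \eqref{in}, all zeros of $T$ lie in the open set $D_2\cup D_3$, which misses $\overline{\mathcal O}$. So (a) fails.

Let $k\in\{2,3\}$. By \eqref{in} again, $\partial D_k$ meets $S^1$ at a point $w$ with $|\theta|<\frac\pi3-\varepsilon$, where $T(w)<0$. As $|u_k|<|u|$ there, $\iota_k(w)\neq w$. Hence $S^1\cap\partial D_k=\{w,\iota_k(w)\}$, and (b) fails for $k=2,3$.

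Finally, the fixed points of $\iota_1$ correspond to $p=\frac14$ and $p=\frac14+\frac\tau2$. There $u=2\pi^2+o(1)$ and $u=16\pi^2Q^2(1+o(1))$ respectively, and the latter has negative real part. So both fixed points lie outside $\overline{D_0}$. Send them to $0$ and $\infty$ by a M\"obius map. Then $\iota_1$ becomes multiplication by $-1$, and $\overline{D_0}$ becomes a convex set not containing $0$. Thus $\overline{D_0}\cap\overline{D_1}=\emptyset$, and (b) fails for $k=1$ too. By Theorem \ref{main}, $\mathcal N(\tau)=\{4,6,8\}$.
\end{proof}

\end{document}
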